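# Zotov's Lax pair for relativistic interacting elliptic tops: a proof by one residue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zotov's theorem on the Lax representation of the relativistic elliptic $\mathrm{GL}(NM)$ model, including its off-shell form. The two sides of the Lax equation differ by a quasi-periodic matrix with one simple pole. Such a matrix is determined by its residue, and this residue is the equation of motion. The proof uses no addition formula and treats all blocks at once.

## 1. Known results and what is new

Zotov [1] introduced a $\mathrm{GL}(NM)$ system that contains the spin Ruijsenaars–Schneider model of Krichever and Zabrodin [2] ($N=1$) and the relativistic elliptic top [3] ($M=1$). His main theorem [1, Proposition 4.1] says that the equations of motion are equivalent to a Lax equation with an explicit additional term, which vanishes on natural constraints.

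I know of the following proofs.

* The original proof [1] multiplies out the commutator in the sine-algebra basis and repeatedly applies a degenerate Fay identity. It treats diagonal and off-diagonal blocks separately, splits off the scalar components, and uses the case $M=1$, which is proved first.
* Sechin and Zotov [4] derive the theorem from degenerations of the associative Yang–Baxter equation. This is a longer block-by-block computation. It also covers trigonometric and rational $R$-matrices, which are not considered here. Trunina and Zotov [5] extend both constructions to several poles.
* In the two extreme cases, the Lax equation also follows from an $r$-matrix structure, once that structure has been established. See [6, §2.2] for $M=1$ and the recent work of Arutyunov and Hardi [7] for $N=1$.

**What is new** is the proof in Section 3. It gives the full theorem for all $N$ and $M$, wherever the Lax pair $(\mathcal L,\mathcal M)$ is defined. Two observations replace the computations above:

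1. All the equations of motion form a single equation $\dot S=[S,J(S)]$, where $J(S)$ is the value of $\mathcal L+\mathcal M$ at $z=0$.
2. The additional term is exactly what makes the difference of the two sides of the Lax equation quasi-periodic.

The proof needs no Fay identity, Yang–Baxter equation or Poisson structure, and it never expands the product of the two Lax matrices in a basis. Apart from the zeros and periods of the theta function, its only analytic input is that an elliptic function with at most one simple pole per period cell is constant. Section 4 recovers the rank-one reduction of [1] by similarly elementary means.

The underlying principles are standard. Characterizing an elliptic Lax matrix by its quasi-periodicity and residue is usual in the theory of Hitchin systems; see [8] and [5, §2.2]. The idea of reducing a Lax equation on a curve to its singular parts and a motion of the underlying bundle is developed by Krichever [9, §2]. I have not seen this idea applied to Zotov's theorem. No result of the cited papers is used in the proofs below.

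## 2. The theorem

### Functions

Fix $\tau$ with $\operatorname{Im}\tau>0$. Put $\Gamma=\mathbb Z+\tau\mathbb Z$ and $\mathbf e(x)=e^{2\pi\mathrm i x}$. The odd theta function $\vartheta$ is entire, has simple zeros exactly on $\Gamma$, and satisfies
$$\vartheta(z+1)=-\vartheta(z),\qquad \vartheta(z+\tau)=-\mathbf e(-z-\tau/2)\,\vartheta(z).$$

For $\alpha\in\{0,\dots,N-1\}^2$, set $\omega_\alpha=(\alpha_1+\alpha_2\tau)/N$ and
$$
E_1(z)=\frac{\vartheta'(z)}{\vartheta(z)},\qquad
\psi_\alpha(z,u)=\mathbf e\Big(\frac{\alpha_2z}{N}\Big)\,
\frac{\vartheta'(0)\,\vartheta(z+\omega_\alpha+u)}{\vartheta(z)\,\vartheta(\omega_\alpha+u)} .
$$
In [1], the functions $\psi_\alpha(z,u)$ and $\partial_u\psi_\alpha(z,u)$ are written $\varphi_\alpha(z,\omega_\alpha+u)$ and $f_\alpha(z,\omega_\alpha+u)$. The definitions give directly
$$
E_1(z+1)=E_1(z),\qquad E_1(z+\tau)=E_1(z)-2\pi\mathrm i, \tag{1}
$$
$$
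\psi_\alpha(z+1,u)=\mathbf e\Big(\frac{\alpha_2}{N}\Big)\psi_\alpha(z,u),\qquad
\psi_\alpha(z+\tau,u)=\mathbf e\Big(-\frac{\alpha_1}{N}-u\Big)\psi_\alpha(z,u), \tag{2}
$$
$$
E_1(z)=\frac1z+O(z),\qquad
\psi_\alpha(z,u)=\frac1z+\frac{2\pi\mathrm i\,\alpha_2}{N}+E_1(\omega_\alpha+u)+O(z). \tag{3}
$$

### Matrices

Let $Q=\operatorname{diag}(\mathbf e(k/N))_{k=1}^N$. Let $\Lambda$ be the cyclic shift, with $\Lambda_{kl}=1$ if $l\equiv k+1 \pmod N$ and $\Lambda_{kl}=0$ otherwise. The matrices
$$T_\alpha=\mathbf e\Big(\frac{\alpha_1\alpha_2}{2N}\Big)Q^{\alpha_1}\Lambda^{\alpha_2}$$
form a basis of $\operatorname{Mat}(N,\mathbb C)$, with $T_0=1$ and $\operatorname{tr}(T_\alpha^{-1}T_\beta)=N\delta_{\alpha\beta}$. Since $\Lambda Q=\mathbf e(1/N)Q\Lambda$,
$$
Q^{-1}T_\alpha Q=\mathbf e(\alpha_2/N)\,T_\alpha,\qquad
\Lambda^{-1}T_\alpha\Lambda=\mathbf e(-\alpha_1/N)\,T_\alpha. \tag{4}
$$
With $E_{ij}$ the $M\times M$ matrix units, we write $X\in\operatorname{Mat}(NM,\mathbb C)$ as
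$$X=\sum_{i,j}E_{ij}\otimes X^{ij}=\sum_{i,j,\alpha}X^{ij}_\alpha\,E_{ij}\otimes T_\alpha .$$
A primed sum $\sum'$ runs over all triples $(i,j,\alpha)$ except those of the form $(i,i,0)$.

### The model

The variables are $q_1,\dots,q_M\in\mathbb C$ and $S\in\operatorname{Mat}(NM,\mathbb C)$, and $\eta$ is a constant. Put $q_{ij}=q_i-q_j$. We assume only what is needed to define the Lax pair: for all $\alpha$,
$$
\omega_\alpha+q_{ij}+\eta\notin\Gamma\quad(\text{all } i,j),\qquad
\omega_\alpha+q_{ij}\notin\Gamma\quad(i\ne j). \tag{5}
$$
For any matrix $X$, let
$$
L_X(z)=\sum_{i,j,\alpha}X^{ij}_\alpha\,\psi_\alpha(z,q_{ij}+\eta)\,E_{ij}\otimes T_\alpha .
$$
This is linear in $X$ and has residue $X$ at $z=0$. With $D=\operatorname{diag}(S_0^{11},\dots,S_0^{MM})\otimes1$, Zotov's Lax pair is
$$
\mathcal L(z)=L_S(z),\qquad
\mathcal M(z)=-\big(E_1(z)+E_1(\eta)\big)D-{\sum}'S^{ij}_\alpha\,\psi_\alpha(z,q_{ij})\,E_{ij}\otimes T_\alpha .
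$$
His additional term is
$$
\mathcal R(z)=\sum_{i,j,\alpha}(\mu_i-\mu_j)\,S^{ij}_\alpha\,(\partial_u\psi_\alpha)(z,q_{ij}+\eta)\,E_{ij}\otimes T_\alpha,
\qquad \mu_i=\dot q_i-S_0^{ii}.
$$
Finally, define
$$
J(S)={\sum}'c_\alpha(q_{ij})\,S^{ij}_\alpha\,E_{ij}\otimes T_\alpha,\qquad
c_\alpha(u)=E_1(\omega_\alpha+u+\eta)-E_1(\omega_\alpha+u).
$$
In [1], the diagonal blocks of $J(S)$ are denoted $J^\eta(S^{ii})$ and the other blocks $J^{\eta,q_{ij}}(S^{ij})$. In that notation, the $(i,j)$ block of the equation $\dot S=[S,J(S)]$ is
$$
\dot S^{ij}=S^{ij}J^\eta(S^{jj})-J^\eta(S^{ii})S^{ij}
+\sum_{k\ne j}S^{ik}J^{\eta,q_{kj}}(S^{kj})-\sum_{k\ne i}J^{\eta,q_{ik}}(S^{ik})S^{kj}. \tag{6}
$$
These are exactly the equations of motion of [1], both for $i=j$ and for $i\neq j$.

**Theorem** (Zotov). *Let $(q(t),S(t))$ be a differentiable curve satisfying (5). The equations (6) hold if and only if*
$$
\dot{\mathcal L}(z)=[\mathcal L(z),\mathcal M(z)]+\mathcal R(z)\quad\text{identically in } z. \tag{7}
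$$
*On the constraints $\mu_1=\dots=\mu_M=0$, they are equivalent to $\dot{\mathcal L}=[\mathcal L,\mathcal M]$, and they imply*
$$
\ddot q_i=\frac1N\sum_{k\ne i}\operatorname{tr}\Big(S^{ik}J^{\eta,q_{ki}}(S^{ki})-J^{\eta,q_{ik}}(S^{ik})S^{ki}\Big). \tag{8}
$$

## 3. The proof

Put $g=1\otimes Q$ and $h=\operatorname{diag}(\mathbf e(q_1),\dots,\mathbf e(q_M))\otimes\Lambda$. Call a meromorphic matrix function $F$ *twisted* if
$$
F(z+1)=g^{-1}F(z)\,g,\qquad F(z+\tau)=\mathbf e(-\eta)\,h^{-1}F(z)\,h. \tag{9}
$$
By (2) and (4), this means that each coefficient $F^{ij}_\alpha(z)$ has the same multipliers as $\psi_\alpha(z,q_{ij}+\eta)$. In particular, every $L_X$ is twisted.

**Lemma.** *Let $F$ be twisted and holomorphic off $\Gamma$, with $F(z)=X/z+O(1)$ near $0$. Then $F=L_X$.*

*Proof.* The ratio $F^{ij}_\alpha(z)/\psi_\alpha(z,q_{ij}+\eta)$ is elliptic. It is regular at $0$, with value $X^{ij}_\alpha$. The denominator has just one zero modulo $\Gamma$, and this zero is simple. So the ratio has at most one simple pole per period cell, and is therefore constant. ∎

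**Proof of the theorem.** Let $\delta=\sum_k S_0^{kk}\,\partial/\partial q_k$, with $S$ and $z$ held fixed. Since $\mathcal R=\sum_k\mu_k\,\partial\mathcal L/\partial q_k$, the chain rule gives
$$
\dot{\mathcal L}=L_{\dot S}+\delta\mathcal L+\mathcal R. \tag{10}
$$
We apply the lemma to $F=[\mathcal L,\mathcal M]-\delta\mathcal L$, which is holomorphic off $\Gamma$.

*Periods.* The matrix $D$ commutes with $g$ and $h$. Under $z\mapsto z+1$, each of $\mathcal L$, $\mathcal M$ and $\delta\mathcal L$ is conjugated by the constant matrix $g$. Under $z\mapsto z+\tau$,
$$
\begin{aligned}
\mathcal M(z+\tau)&=h^{-1}\big(\mathcal M(z)+2\pi\mathrm i\,D\big)h,\\
\delta\mathcal L(z+\tau)&=\mathbf e(-\eta)\,h^{-1}\big(\delta\mathcal L(z)+2\pi\mathrm i\,[\mathcal L(z),D]\big)h .
\end{aligned}
$$
The first line follows from (1), (2) and (4). The second is $\delta$ applied to (9) for $\mathcal L$, using $\delta h=2\pi\mathrm i\,Dh$. In $F(z+\tau)$ the two terms $2\pi\mathrm i\,[\mathcal L,D]$ cancel, so $F$ is twisted.

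*Residue.* By (3),
$$
\psi_\alpha(z,u+\eta)-\psi_\alpha(z,u)=c_\alpha(u)+O(z),\qquad
\psi_0(z,\eta)-E_1(z)-E_1(\eta)=O(z).
$$
Hence $\mathcal L+\mathcal M=J(S)+O(z)$. Also $\delta\mathcal L$ is regular at $0$, because the polar part $S/z$ of $\mathcal L$ does not depend on $q$. Therefore
$$
F=[\mathcal L,\mathcal L+\mathcal M]-\delta\mathcal L=\frac{[S,J(S)]}{z}+O(1).
$$

The lemma gives $F=L_{[S,J(S)]}$. Combining this with (10), we obtain, along every curve,
$$
\boxed{\ \dot{\mathcal L}-[\mathcal L,\mathcal M]-\mathcal R=L_{\dot S-[S,J(S)]}\ } \tag{11}
$$
Since $L_X=0$ if and only if $X=0$, equations (6) and (7) are equivalent.

On the constraints, $\mathcal R=0$ and $\dot q_i=\frac1N\operatorname{tr}S^{ii}$. Taking the trace of (6) with $j=i$ then gives (8). ∎

## 4. The rank-one reduction

The equation $\dot S=[S,J(S)]$ moves $S$ by conjugation, so it preserves rank. In rank one, the equations for the diagonal blocks close and describe $M$ interacting tops. This is the second result of [1] (its Section 5). We prove it too, including the finite Fourier formula that [1] quotes from [10].

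Put $G_0(u)=E_1(Nu)$ and $G_\gamma(u)=\psi_\gamma(Nu,0)$ for $\gamma\ne0$. Let $I_\gamma(u)=G_\gamma(u+\eta)-G_\gamma(u)$, with the index read modulo $N$. For $Y=\sum_\gamma Y_\gamma T_\gamma$, define
$$
\breve J^{\,u}(Y)=\sum_\gamma I_\gamma(u)\,Y_\gamma T_\gamma,\qquad
\widetilde J^{\,u}(Y)=\sum_\gamma I_{-\gamma}(u)\,Y_\gamma T_\gamma .
$$

**Proposition** (Zotov). *Suppose $S^{ij}=\xi^i\rho^j$ for columns $\xi^i$ and rows $\rho^j$. Then the diagonal equations in (6) read*
$$
\dot S^{ii}=[S^{ii},J^\eta(S^{ii})]+\sum_{k\ne i}\Big(S^{ii}\,\widetilde J^{\,q_{ki}}(S^{kk})-\breve J^{\,q_{ik}}(S^{kk})\,S^{ii}\Big).
$$
*On the constraints, $N\ddot q_i$ is the trace of the sum over $k$.*

*Proof.* For every $N\times N$ matrix $B$,
$$\operatorname{tr}(BS^{ik})\,S^{ki}=\xi^k(\rho^kB\xi^i)\rho^i=S^{kk}BS^{ii}.$$
Take $B=T_\alpha^{-1}$ and use $S^{ik}_\alpha=\frac1N\operatorname{tr}(T_\alpha^{-1}S^{ik})$. This identity, and the same one with $i$ and $k$ exchanged, give
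$$
\begin{aligned}
J^{\eta,q_{ik}}(S^{ik})\,S^{ki}&=\Big(\frac1N\sum_\alpha c_\alpha(q_{ik})\,T_\alpha S^{kk}T_\alpha^{-1}\Big)S^{ii},\\
S^{ik}\,J^{\eta,q_{ki}}(S^{ki})&=S^{ii}\Big(\frac1N\sum_\alpha c_\alpha(q_{ki})\,T_\alpha^{-1}S^{kk}T_\alpha\Big).
\end{aligned}
$$
By (4), $T_\alpha^{\pm1}T_\gamma T_\alpha^{\mp1}=\chi_{\pm\gamma}(\alpha)T_\gamma$, where $\chi_\gamma(\alpha)=\mathbf e\big((\gamma_1\alpha_2-\gamma_2\alpha_1)/N\big)$. So it remains to show that $\frac1N\sum_\alpha\chi_\gamma(\alpha)c_\alpha(u)=I_\gamma(u)$. This follows if
$$
H_\gamma(u)=\frac1N\sum_\alpha\chi_\gamma(\alpha)\,E_1(u+\omega_\alpha)
$$
differs from $G_\gamma(u)$ by a constant.

By (1)–(3), the poles of both functions modulo $\Gamma$ are simple poles at the points $-\omega_\alpha$, with residues $\chi_\gamma(\alpha)/N$. Both functions are $1$-periodic. For $\gamma\ne0$ both are $\tau$-periodic, by (2) and the identity $\sum_\alpha\chi_\gamma(\alpha)=0$. For $\gamma=0$ both change by $-2\pi\mathrm iN$ under $u\mapsto u+\tau$. Thus $H_\gamma-G_\gamma$ is entire and elliptic, hence constant. The last assertion now follows from (8). ∎

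## 5. Two by-products

**Which constraints are needed.** The plain Lax equation $\dot{\mathcal L}=[\mathcal L,\mathcal M]$ holds if and only if
$$\dot S=[S,J(S)]\quad\text{and}\quad(\mu_i-\mu_j)S^{ij}=0\ \text{ for all } i,j.$$
Sufficiency is immediate from (11). Conversely, $\mathcal R$ is regular at $0$, so the residue of (11) gives $\dot S=[S,J(S)]$, and then $\mathcal R=0$. The function $\partial_u\psi_\alpha$ cannot vanish identically in $z$, since differentiating the second relation in (2) with respect to $u$ would then force $\psi_\alpha\equiv0$. Hence $(\mu_i-\mu_j)S^{ij}=0$.

**Several poles.** The same proof handles Lax matrices with several simple poles, of the kind studied in [5]. Let $z_1=0,z_2,\dots,z_n$ be fixed points, distinct modulo $\Gamma$. Take $\mathcal L(z)=\sum_bL_{S_b}(z-z_b)$, and build $\mathcal M$ and $\delta$ from $S=S_1$.

The period computation is unchanged, so $F=[\mathcal L,\mathcal M]-\delta\mathcal L$ is twisted. Its poles are at most simple, and its residues at the points $z_b$ are
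$$
X_1=\Big[S_1,\ J(S_1)+\sum_{b\ne1}L_{S_b}(-z_b)\Big],\qquad X_b=[S_b,\mathcal M(z_b)]\quad(b\ne1).
$$
The function $F(z)-\sum_bL_{X_b}(z-z_b)$ is twisted and entire, so it vanishes by the lemma. On the constraints $\dot q_i=(S_1)^{ii}_0$, the Lax equation is therefore equivalent to $\dot S_b=X_b$ for $b=1,\dots,n$.
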